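\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop0}{Proposition}[section]
\newtheorem{lemma0}[prop0]{Lemma}
\newtheorem{coro0}[prop0]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\qedd}{\hfill\framebox[2mm]{\ }\medskip}
\def\proof{\noindent{\it Proof:\ \ }}

\begin{document}
\title{On the typical real rank of ternary forms\\ of given complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to $O(d)$, the largest typical real rank of real ternary forms of degree $d$ and complex rank $s\le d^2/18$. It equals $d\sqrt{2s}-2s+O(d)$, and so does the largest real border rank. A random sum of conjugate powers has this real rank up to $o(d^2)$, with probability tending to one.
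\end{abstract}

\section{Introduction}

\textbf{Motivation.}
A real form $f$ of degree $d$ has a real and a complex \emph{rank}: the least number of terms in an expression $f=\sum c_i l_i^d$, with scalars $c_i$ and linear forms $l_i$ over $\R$ or over $\C$. Its \emph{border rank} over either field is the least $r$ such that $f$ is a limit of forms of rank $\le r$. A short complex decomposition may contain conjugate pairs of terms. One then wants to know how many terms are needed when only real ones are allowed.

For binary forms the loss can be as large as possible. Comon and Ottaviani \cite{CO} showed that $d$ distinct real roots force the real rank to take its maximal value $d$, and this already happens in complex rank two. Blekherman \cite{Ble} proved their conjecture that every rank between the generic one and $d$ is \emph{typical}, that is, occurs on an open set.

Much less is known in three variables. The typical ranks form an interval \cite{BBO}, which starts at the generic complex rank $d^2/6+O(d)$ and ends no later than twice that value \cite{BT}. Small degrees are examined in \cite{BBO,MMSV}. Typical ranks among forms of fixed complex border rank $s$ were studied by Ballico \cite{Bal}, who classified them for $s\le 7$ when the degree and the number of variables are large enough. Ballico and Bernardi \cite{BB} compared real and complex decompositions when the two ranks add up to less than $3d$.

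\textbf{Contribution.}
We solve the problem asymptotically for ternary forms whose complex rank is at most a third of the generic one. Let $\sigma_s$ be the variety of complex ternary forms of degree $d$ and border rank $\le s$, and let $\sigma_s(\R)$ be its set of real points. A real rank is \emph{typical on} $\sigma_s$ if it is attained on a non empty open subset of the smooth part of $\sigma_s(\R)$. Throughout the paper we put
$$m=d+3,\qquad \rho(k)=k(m-k),$$
and $e$ is the least degree of a plane curve through $s$ general points:
$$\binom{e+1}{2}\le s<\binom{e+2}{2}.$$
For $s\le d^2/18$, both $\rho(e)$ and $\rho(e+1)$ are equal to $d\sqrt{2s}-2s+O(d)$.

\medskip

\textbf{Main Theorem}\\
Let $1\le s\le d^2/18$.
\begin{itemize}
\item[(i)] Every $f\in\sigma_s(\R)$ has real border rank $\le\rho(e+1)$. Outside a proper subvariety of $\sigma_s$, the real rank is $\le\rho(e+1)$ as well.
\item[(ii)] On a non empty open subset of the smooth part of $\sigma_s(\R)$, the real border rank is $\ge\rho(e)-3m$.
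\item[(iii)] Let $s=2n$ and $f=\sum_{i=1}^n(l_i^d+\bar l_i^{\,d})$, where the $l_i$ have independent standard complex Gaussian coefficients. For every $\varepsilon>0$, the real rank and the real border rank of $f$ lie between $\rho(e)-\varepsilon d^2$ and $\rho(e+1)$ with probability tending to $1$ as $d\to\infty$, uniformly in $s$.
\end{itemize}
In particular, the largest typical rank on $\sigma_s$ and the largest real border rank on $\sigma_s(\R)$ are both
$$d\sqrt{2s}-2s+O(d).$$

\medskip

At the end of the range the real rank can be $2d^2/9+O(d)$, which is four times the complex rank and well above the generic rank. As a consequence, the whole space of ternary forms has quadratically many typical ranks (Corollary \ref{whole}).

We do not determine the answer for $s>d^2/18$. There our results only place the largest real border rank between $2d^2/9-O(d)$ and $d^2/4+O(d)$. We conjecture that the lower value is the correct one.

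The upper bound applies the regular cancellation criterion of Buczy\'nski and Micha\l ek \cite{BM} to a plane curve. For the lower bound we show that a short real decomposition, or a limit of such, forces a rational equivalence between the real and the non-real points. This step combines the construction of Serre and the inequality of Bogomolov, as in Reider's method \cite{Rei}, with elementary modifications in the manner of Langton \cite{Lan}. The equivalence is then ruled out by the induced two-forms of Mumford \cite{Mum}, using a form with poles on a conic without real points.

\section{Preliminaries: forms apolar to a real curve}

A conjugate pair $l^d+\bar l^{\,d}$ is a binary form, so it has real rank $\le d$ \cite{CO}. Treating $n$ pairs one at a time costs $nd$ real terms. It is cheaper to treat them together, on a single curve.

Let $S=\bigoplus S_k=\C[x_0,x_1,x_2]$ be the ring of differential operators. We regard a form $f$ of degree $d$ as a linear functional on $S_d$. A linear form is then a vector $z\in\C^3$, and $z^d$ is the evaluation at $z$. We say that $C\in S_k$ is \emph{apolar} to $f$ if $f$ vanishes on $CS_{d-k}$. The same letter denotes a polynomial and its curve in $\PP^2=\PP^2(\C)$.

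We recall the Euler--Jacobi formula \cite[Ch.~5]{GH}. If two affine curves $A,B$ of degrees $a,b$ meet in $ab$ distinct points, and $J$ is their Jacobian determinant, then
\begin{equation}\label{EJ}
\sum_{p\in A\cap B}\frac{P(p)}{J(p)}=0\qquad\textrm{whenever }\deg P\le a+b-3.
\end{equation}

\begin{prop0}\label{curve}
Let $C\in S_k$ be real, with $2k<d+6$, and suppose that $C$ meets some real line in exactly $k$ distinct real points. Then every real form $f$ to which $C$ is apolar has real rank $\le\rho(k)$.
\end{prop0}
\proof
The curve $C$ is reduced. Choose $m-k$ general real lines close to the given one. They cut $C$ transversally in $\rho(k)$ distinct real points $p_i$. By (\ref{EJ}) there is a relation $\sum c_ip_i^d=0$ with all $c_i$ real and nonzero.

Let each $y_i$ vary near $p_i$ in the real cone over $C$. The map $(y_i)\mapsto\sum c_iy_i^d$ takes values in the space $H$ of real forms vanishing on $CS_{d-k}$. If $P\in S_d$ annihilates the image of its differential at $(p_i)$, then $P|_C$ has a double zero at each $p_i$. On a component of degree $k'$ this gives $2k'(m-k)>k'd$ zeros, so $C$ divides $P$. Hence the differential is onto $H$.

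Now we argue as in \cite{BM}. The image of the map contains a neighbourhood of $0$ in $H$, and rank is invariant under scaling.
\qedd

\emph{Proof of part (i) of the Main Theorem.}
We have $e\le d/3$, so Proposition \ref{curve} applies with $k=e+1$. For a real line $\ell$, let $A\in S_{e+1}$ be a real polynomial with $e+1$ distinct real zeros on $\ell$.

For $f\in\sigma_s(\R)$ the catalecticant map $S_e\to S_{d-e}^*$ has rank $\le s<\dim S_e$. So some real nonzero $B\in S_e$ is apolar to $f$. For real $t\ne0$, the polynomial $C_t=\ell B+tA$ satisfies the hypothesis of Proposition \ref{curve}. The space $(C_tS_{d-e-1})^\perp$ depends continuously on $t$, and it contains $f$ when $t=0$. This bounds the border rank.

A general $f$ is a combination of the powers $z^d$, $z\in Z$, where $Z$ is a set of $s$ points imposing independent conditions on $S_e$. Take $\ell$ disjoint from $Z$. By interpolation there is $B\in S_e$ such that $A+\ell B$ vanishes on $Z$, and is therefore apolar to $f$. Since $f$ is real, $A+\ell\,{\rm Re}\,B$ is apolar to $f$ too, and Proposition \ref{curve} applies.
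\qedd

{\bf Remark}~ Every real form has a real apolar curve of degree $\lfloor d/2\rfloor+1$. The same argument thus bounds all real border ranks by $m^2/4$.

\section{Limits of decompositions, with an application to non-real summands}

Let $f$ be a limit of real sums $\sum_{i=1}^rc_ip_i^d$ in which each point $p_i$ converges in $\PP^2(\R)$. We call $X=\sum\lim p_i$ a \emph{border cycle} of $f$. A border cycle of degree $r$ exists if and only if $f$ has real border rank $\le r$. We write $|\cdot|$ for the degree of a zero-cycle or of a finite scheme, and we use one letter for a finite scheme and its cycle.

Let $D$ be a plane curve, possibly empty or non reduced. For zero-cycles $\xi,\xi'$ we write $\xi\sim_D\xi'$ if $\xi-\xi'$ is an integer combination of intersection cycles $A\cdot B$, where $A$ is an irreducible component of $D$ and $B$ is a curve not containing $A$. The degrees of $\xi$ and $\xi'$ may differ.

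\begin{lemma0}\label{groth}
Let $\Sigma$ be the union of $D$ and a finite set, and let $G$ be the Grothendieck group of coherent sheaves supported on $\Sigma$. There is a homomorphism from $G$ to the group of zero-cycles modulo $\sim_D$ which sends $\cO_W$ to $W$ for every finite scheme $W$, and $\cO_C(k)$ to zero for every curve $C$ supported on $D$ and every $k$.
\end{lemma0}
\proof
The localization sequence \cite[\S7]{Qui} reads
$$\textstyle\bigoplus_A\C(A)^*\stackrel{\rm div}{\longrightarrow}Z_0(\Sigma)\to G\to\bigoplus_A\mathbb{Z}\to0,$$
where $A$ runs over the components of $D$. So $G$ is the direct sum of the cokernel of div and the free group on the classes $[\cO_A]$. Divisors of rational functions on $A$ are $\sim_D0$, and we send $[\cO_A]$ to zero. Then $\cO_A(k)$ goes to a multiple of a line section of $A$, hence to zero. Finally, $\cO_C(k)$ is filtered by sheaves $\cO_A(k')$.
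\qedd

A limit of sums of powers need not lie in the span of the limit scheme. The next result is a substitute.

\begin{prop0}\label{limit}
Let $X$ be a border cycle of $f$ of degree $r<m^2/4$. Then there are a nonzero $C\in S_k$ with $0\le k<m/2$, a finite scheme $W$, and an effective zero-cycle $V$ supported on $C$, such that
\begin{itemize}
\item[(a)] $f$ vanishes on $C^2\cdot H^0(I_W(d-2k))$;
\item[(b)] $X\sim_C W+V$;
\item[(c)] $\rho(k)+|W|+|V|\le r$.
\end{itemize}
\end{prop0}
\proof
Put $R=\C[[t]]$ and $K=\C((t))$. By curve selection, $f$ is the value at $t=0$ of a form $f_t=\sum_{i=1}^rc_ip_i^d$ with coefficients in $R$. Here $c_i\in K$, and the $p_i\in R^3$ are primitive vectors which define distinct points over $K$ and specialize to $X$. Let ${\cal X}\subset\PP^2_R$ be the closure of these points. It is flat over $R$, and its special fibre $X_0$ has cycle $X$.

\smallskip
\emph{Step 1: models.} A \emph{model} is an ideal sheaf $L\subset I_{\cal X}$ on $\PP^2_R$ which equals $I_{\cal X}$ over $K$ and is not contained in $t\cO$. Put $Q=\cO/L$ and $L_0=L/tL$. By flatness, $L_0$ has rank $1$, $c_1=0$ and $\ch_2=-r$. The image of $L_0$ in $\cO_{\PP^2}$ is a nonzero ideal $C\cdot I_W$, where $C\in S_k$ and $W$ is finite. So we have
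$$0\to\theta\to L_0\to I_W(-k)\to0,$$
where $\theta$ is the torsion of $L_0$, and is also the kernel of $t$ on $Q$. We get $c_1(\theta)=k$ and
\begin{equation}\label{count}
r=|W|-k^2/2-\ch_2(\theta).
\end{equation}

Call a sheaf \emph{admissible} if it has a filtration with quotients
$$I_{V_i}(k_i-m)/\cO(-m)=\ker\big(\cO_{C_i}(k_i-m)\to\cO_{V_i}\big),$$
where $V_i$ is a finite subscheme of a curve $C_i$ of degree $k_i$. Every nonzero subsheaf of $\cO_{C_i}(k_i-m)$ has this shape again, as one sees by removing the divisorial part of the corresponding ideal. Hence subsheaves and extensions of admissible sheaves are admissible. The displayed quotient has $-\ch_2=k_im-k_i^2/2+|V_i|$. So an admissible sheaf $\theta$ with $c_1(\theta)=k$ satisfies
\begin{equation}\label{adm}
-\ch_2(\theta)\ge km-k^2/2+|V|,\qquad\textrm{where } V=\textstyle\sum V_i.
\end{equation}
A model is \emph{good} if $\theta$ is admissible and $k<m/2$. The model $I_{\cal X}$ is good, with $\theta=0$.

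The formula $u\mapsto\sum c_iu(p_i)$ defines an $R$-linear map $c\colon H^0(Q(d))\to K$. Let $\nu(L)$ be the least $\nu\ge0$ such that $t^\nu c$ takes values in $R$.

\smallskip
\emph{Step 2: there is a good model with $\nu=0$.} Let $L$ be good with $\nu=\nu(L)>0$. We construct a good model with smaller $\nu$. Consider the exact sequence
$$S_d\otimes R\to H^0(Q(d))\to H^1(L(d))\to0.$$
On $S_d\otimes R$ the map $c$ is $f_t$, which has values in $R$. So $t^\nu c$ induces, modulo $t$, a nonzero functional on $H^1(L(d))/tH^1(L(d))\subset H^1(L_0(d))$. Extend it to a functional $\lambda$ on $H^1(L_0(d))$. By Serre duality $\lambda$ is the class of an extension
$$0\to\cO(-m)\to\cE\to L_0\to0.$$
The torsion $\theta_1$ of $\cE$ embeds in $\theta$. It is therefore admissible, with $k_1=c_1(\theta_1)\le k<m/2$. The torsion free sheaf $\cE/\theta_1$ has rank two and $c_1=-m-k_1$. By (\ref{adm}) it satisfies
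$$4\ch_2-c_1^2\ge m^2-4r+k_1(2m-3k_1)>0.$$
Bogomolov's inequality \cite[Thm.~3.4.1]{HL} says that $4\ch_2-c_1^2\le0$ for slope semistable sheaves of rank two. Hence there is a surjection $\cE\to I_{V'}(k'-m)$ with $V'$ finite and $2k'+k_1<m$. Let $\cN$ be its kernel.

The composite $\cO(-m)\to I_{V'}(k'-m)$ is nonzero. Otherwise $I_{V'}(k'-m)$ would be $L_0/\theta$, and $k'=m-k>m/2$. Therefore $\cN$ embeds in $L_0$, with admissible quotient $\theta'=I_{V'}(k'-m)/\cO(-m)$.

Let $L'$ be the kernel of $L\to\theta'$. It is a model, and there is an exact sequence
$$0\to\theta'\to L'_0\to\cN\to0.$$
The torsion of $L'_0$ is an extension of $\theta_1$ by $\theta'$. So it is admissible, with first Chern class $k''=k'+k_1$. Applying (\ref{count}) to $L'$, and (\ref{adm}) to $\theta'$ and $\theta_1$ separately, we get
$$r\ge\rho(k'')+k'k_1.$$
Suppose that $a=k''-m/2\ge0$. Both $k'$ and $k_1$ are less than $m/2$, so both exceed $a$. Then $r\ge m^2/4-a^2+k'k_1>m^2/4$, which is false. Thus $L'$ is good.

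The map $L'\to L_0$ factors through $\cN$, and the extension $\cE$ splits over $\cN$. So $\lambda$ vanishes on the image of $H^1(L'(d))$. This means that $t^\nu c$ vanishes modulo $t$ on $H^0((\cO/L')(d))$, that is, $\nu(L')<\nu$.

\smallskip
\emph{Step 3: conclusion.} Take a good model with $\nu=0$. Then (c) follows from (\ref{count}) and (\ref{adm}).

The sheaf $\theta\subset Q$ is killed by $C\cdot I_W$ and has no nonzero subsheaf of finite length. So it is killed by $C$, and the curves $C_i$ are supported on $C$. Moreover, multiplication by $C$ on $L_0$ factors through a map $I_W(-2k)\to L_0$. Hence every $P\in C^2\cdot H^0(I_W(d-2k))$ is the image of a section of $L_0(d)$. Choose local lifts $l_\alpha$ of this section to $L(d)$, and write $P=l_\alpha+tu_\alpha$. Since $l_\alpha-l_\beta\in tL(d)$, the $u_\alpha$ glue to a section $u$ of $Q(d)$. Then $f_t(P)=t\,c(u)\in tR$, which gives (a).

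Finally, $Q$ is an extension of the flat sheaf $\cO_{\cal X}$ by a sheaf $T$ killed by a power of $t$. The kernel and the cokernel of $t$ on $T$ have the same class in the Grothendieck group of $C\cup W$. Therefore
$$[\cO_{X_0}]=[Q/tQ]-[\theta]=[\cO_C]+[\cO_W]-\textstyle\sum\big([\cO_{C_i}(k_i-m)]-[\cO_{V_i}]\big),$$
and Lemma \ref{groth} gives (b).
\qedd

We now compare a border cycle with a non-real decomposition of the same form.

\begin{prop0}\label{equiv}
Let $r<m^2/4-1$. There is a constructible set ${\cal F}$ of effective zero-cycles, depending only on $d,r,s$ and either empty or of dimension $\le4(r+s)-m^2$, with the following property.

Let $f=\sum_{z\in Z}a_zz^d$ be real, where $Z$ consists of $s$ distinct non-real points and all $a_z\neq0$. Let $X$ be a border cycle of $f$ of degree $r$. Then $Z+X\sim_D\Xi$ for a curve $D$ and an effective cycle $\Xi$ such that one of the following holds:
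\begin{itemize}
\item[(1)] $\deg D\le m/2$, $\ Z\subset D$ and $|\Xi|\le r+s-\rho(\deg D)$;
\item[(2)] $\deg D\le m$ and $\Xi\in{\cal F}$.
\end{itemize}
\end{prop0}
\proof
Take $C,k,W,V$ from Proposition \ref{limit}. Then $Z+X\sim_CZ+W+V$, and the right side has degree $\le r+s-\rho(k)$. If $Z\subset C$ we are in case (1).

Otherwise let $Z'=Z\setminus C$, $m'=m-2k$ and $d'=m'-3$. Since $\rho(k)\le r<m^2/4-1$, we have $d'\ge0$. By (b), the points of $W$ outside $C$ are real, so $W$ and $Z'$ are disjoint. By (a), the functional
$$h\mapsto f(C^2h)=\textstyle\sum_{z\in Z'}a_zC(z)^2h(z),\qquad h\in S_{d'},$$
comes from a functional on $H^0(\cO_W(d'))$. The difference of the two is a functional $\lambda$ on $H^0(\cO_{W\cup Z'}(d'))$ which vanishes on $S_{d'}$.

Let $Y\subset W\cup Z'$ be the subscheme defined by the annihilator of $\lambda$. It contains $Z'$, and $\lambda$ generates its dualizing sheaf. By the Serre construction \cite[\S5.1]{HL}, the class $\lambda\in H^1(I_Y(d'))^*$ defines a vector bundle
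$$0\to\cO\stackrel{\sigma}{\longrightarrow}\cE\to I_Y(m')\to0$$
with $c_1=m'$ and $c_2=|Y|$. Write $Z+W+V=Y+V'$. Then $V'$ is effective and
\begin{equation}\label{size}
|Y|+|V'|\le r+s-\rho(k).
\end{equation}

Let $\sigma'$ be a section of a twist of $\cE$ with finite zero scheme $Y'$, and suppose that $P=\sigma\wedge\sigma'\ne0$. Up to twists, the quotient of $\cE$ by $\sigma$ and $\sigma'$ is both the ideal of $Y$ and the ideal of $Y'$ on the curve $P$. So $Y\subset P$, and $Y\sim_PY'$ by Lemma \ref{groth}. We take $D=CP$ and $\Xi=Y'+V'$. It remains to choose $\sigma'$.

If $\cE$ is not slope stable, let $\sigma'$ define a saturated subsheaf $\cO(m'-k')\subset\cE$ with $k'\le m'/2$. This subsheaf has positive degree, so it does not lie in the image of $\sigma$, and $P\ne0$. We have $\deg P=k'$ and $|Y'|=|Y|-k'(m'-k')$. Since $\rho(k)+k'(m'-k')=\rho(k+k')$, we are in case (1).

Stable bundles with $c_1=m'$ and $c_2=y$ depend on $4y-m'^2-3$ moduli \cite[\S4.5]{HL}. The pairs formed by such a bundle and a section with finite zero scheme are parametrized by a constructible set. Fix in advance a constructible subset of dimension $\le4y-m'^2-3$ with the same image in the moduli space. If $\cE$ is stable, take $\sigma'$ from this subset. (If $\sigma\wedge\sigma'=0$ then $Y'=Y$, and we take $D=C$.) By (\ref{size}), the cycle $\Xi$ lies in one of finitely many fixed families of dimension at most
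$$4|Y|-m'^2+2|V'|\le4(r+s)-4\rho(k)-m'^2=4(r+s)-m^2.$$
Their union is ${\cal F}$, and we are in case (2).
\qedd

\section{Lower bounds}

Let $q$ be a real positive definite quadric, let $j\ge2$ and let $g\in S_{2j-3}$. The two-form
$$\eta=\frac{g}{q^j}\,(x_0\,dx_1\wedge dx_2+x_1\,dx_2\wedge dx_0+x_2\,dx_0\wedge dx_1)$$
is regular on $\PP^2$ outside the conic $q=0$. In particular it is regular near $\PP^2(\R)$.

Let $\xi=\sum n_ip_i$ be a family of zero-cycles over an open set $U\subset\R^N$. We assume that the $p_i$ are Nash maps (analytic and semialgebraic) which avoid the conic. Put $\eta_\xi=\sum n_ip_i^*\eta$. Its rank at a point means the rank of this bilinear form on the complexified tangent space. Standard facts on semialgebraic sets can be found in \cite{BCR}.

\begin{lemma0}\label{abel}
Let $\xi=\sum n_l\,A_l\cdot B_l$, where the polynomials $A_l,B_l$ and their intersection points are Nash functions on $U$, and these points avoid the conic. Suppose that the distinct polynomials among the $A_l$ have total degree $\le k$. Then $\rk\eta_\xi\le4jk$ on a dense open semialgebraic subset of $U$, independent of $g$.
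\end{lemma0}
\proof
By \cite[\S1]{Mum}, a morphism from a smooth variety to a symmetric power of $\{q\ne0\}$ induces from $\eta$ a regular two-form on that variety. This form is compatible with pull-back, and it equals $\sum p_i^*\eta$ when the morphism is given by maps $p_i$.

Apply this to $(A,B)\mapsto A\cdot B$, on the open subset of $S_a\times S_b$ where the intersection is finite and avoids the conic. If $A$ and $B$ meet in $ab$ distinct points of the chart $x_0=1$, the induced form takes on the tangent vectors $(A',B')$ and $(A'',B'')$ the value
$$\sum_{p\in A\cap B}\frac{g\,(A'B''-A''B')}{q^jJ}(p).$$
If $q^j$ divides $A'$ and $A''$, this is zero by (\ref{EJ}). By continuity the same vanishing holds at every $(A,B)$.

Stratify the variety of pairs $(A,B)$ with ordered intersection points into smooth pieces. On a dense open set, our Nash maps take values locally in one stratum. There $\eta_{A_l\cdot B_l}$ is the pull-back of the induced form. So $\eta_\xi$ vanishes on the space of complex tangent vectors along which the derivative of every $A_l$ is divisible by $q^j$. The multiples of $q^j$ have codimension $\le2ja$ in $S_a$ for $a\ge1$. Hence this isotropic subspace has codimension $\le2jk$, and the rank is $\le4jk$.
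\qedd

From now on $s\le d^2/18$. Then $m-2e\ge e+3$, and therefore
\begin{equation}\label{range}
\frac{m^2}{4}-\rho(e)=\frac{(m-2e)^2}{4}\ge\frac s2.
\end{equation}
For $s=2n$ and $u=(z_1,\ldots,z_n)\in(\C^3)^n$ we put
$$f_u=\sum_{i=1}^n(z_i^d+\bar z_i^{\,d}),\qquad Z(u)=\{z_1,\bar z_1,\ldots,z_n,\bar z_n\}\subset\PP^2.$$
These sets are Zariski dense among $s$-tuples of points. So for almost every $u$, the set $Z(u)$ consists of $s$ distinct non-real points, imposes independent conditions on $S_e$, and lies on no curve of degree $<e$.

\begin{prop0}\label{degenerate}
Let $U$ be an open semialgebraic subset of $(\C^3)^n$ or of $(\{1\}\times\C^2)^n$. Let $p\colon U\to\PP^2(\R)^r$ be a semialgebraic map such that $X(u)=\sum p_i(u)$ is a border cycle of $f_u$. Suppose that $j\ge2$ and
$$\delta=\rho(e)-r-jm>0.$$
Then there are real quadrics $q$ arbitrarily close to $x_0^2+x_1^2+x_2^2$ such that, for almost every $u\in U$ and all $g\in S_{2j-3}$,
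$$\rk(\eta_Z+\eta_X)\le2s-2\delta.$$
\end{prop0}
\proof
For almost every $u$, Proposition \ref{equiv} gives an identity
$$Z+X-\Xi=\textstyle\sum n_l\,A_l\cdot B_l.$$
There are countably many numerical types of such identities, and each is a semialgebraic condition. By semialgebraic choice, $U$ is covered up to a null set by countably many connected open sets on which the type is constant and all the polynomials and points involved are Nash functions. In case (2) we may also assume that the ordered points of $\Xi$ stay in one smooth complex variety of dimension $\le4(r+s)-m^2$.

Pick one parameter in each of these open sets, and choose $q$ to be nonzero at the countably many points involved. By analyticity, all the points then avoid the conic for almost every $u$. The form $\eta_\Xi$ is the pull-back of a holomorphic form from a complex variety, so its rank is at most the dimension of that variety. We now apply Lemma \ref{abel}.

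In case (1) we have $e\le\deg D\le m/2$, so $\rho(\deg D)\ge\rho(e)$ and
$$\rk(\eta_Z+\eta_X)\le2(r+s-\rho(e))+2jm=2s-2\delta.$$
In case (2) we use (\ref{range}) and get
$$\rk(\eta_Z+\eta_X)\le4(r+s)-m^2+4jm\le2s-4\delta.$$
\qedd

Non-real points can approach the poles of $\eta$, and real points cannot. This is the source of both lower bounds.

\medskip

\emph{Proof of part (ii) of the Main Theorem.}
Assume first that $s=2n$. We claim that some $f_u$ has real border rank $\ge\rho(e)-2m$. Suppose not, and put $r=\rho(e)-2m-1$. By semialgebraic choice there is a map $p$ as in Proposition \ref{degenerate}, defined on $(\{1\}\times\C^2)^n$. Take $j=2$, $g=x_0$, and $q$ as in that proposition. Then $\eta_Z+\eta_X$ is degenerate almost everywhere on this space, whose real dimension is $2s$.

Near a point of the conic with $x_0\ne0$, take local coordinates $(v,w)$, where $v=q(1,x_1,x_2)$ and $w$ is affine linear. Then $\eta=h(v,w)\,v^{-2}dv\wedge dw$ with $h$ nowhere zero. For small $t>0$, let $z_i$ have coordinates $(tv_i,w_i)$. Here $(v_i,w_i)_{i\le n}$ ranges over a fixed polydisc $\Delta$, with $|v_i-2|<1$ and $w_i$ small. As $t\to0$ we have, uniformly on $\Delta$,
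$$t\,\eta_Z\longrightarrow2\,{\rm Re}\sum_{i=1}^nh(0,w_i)\,v_i^{-2}\,dv_i\wedge dw_i.$$
The limit is nondegenerate on the closure of $\Delta$.

Embed $\PP^2(\R)^r$ algebraically in a Euclidean space. The maps $p^t\colon\Delta\to\PP^2(\R)^r$ induced by $p$ form a bounded semialgebraic family. On segments parallel to the axes, their coordinates have a uniformly bounded number of intervals of monotonicity. So $\int_\Delta\|dp^t\|$ is bounded independently of $t$. Hence $dp^t$, and with it $\eta_X$, is bounded by a fixed constant on at least half of $\Delta$. For small $t$ the form $\eta_Z+\eta_X$ is nondegenerate there. This contradiction proves the claim.

The set of forms of real border rank $\ge\rho(e)-2m$ is open. The forms $f_{u'}$, with $u'$ near $u$ in $(\C^3)^n$, are Zariski dense in $\sigma_s$. So this open set contains smooth real points of $\sigma_s$.

If $s>1$ is odd, apply the claim to $s-1$ and add a small real power. This lowers $e$ by at most one, and so lowers $\rho(e)$ by at most $m$. The case $s=1$ is trivial.
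\qedd

\begin{coro0}\label{whole}
In the space of all real ternary forms of degree $d$, every integer from the generic complex rank up to $2d^2/9-O(d)$ is a typical rank.
\end{coro0}
\proof
Take $s=\lfloor d^2/18\rfloor$. A form of real border rank $r$ has a neighbourhood, in the space of all forms, on which the real rank is $\ge r$. So some typical rank is $\ge2d^2/9-O(d)$. The typical ranks are consecutive \cite[Thm.~1.1]{BBO}, and the least one is the generic complex rank \cite{BT}.
\qedd

For random forms the points of $Z$ are not close to the conic. We raise the order of the pole instead, and this requires an effective choice of border cycles.

\begin{lemma0}\label{volume}
Let $n,r\le d^2$. Let $U\subset[-d,d]^{6n}\subset(\C^3)^n$ be an open semialgebraic set on which $f_u$ has real border rank $\le r$. There is a semialgebraic map $p$ from $U$ to the product of $r$ unit spheres of $\R^3$ such that $\sum p_i(u)$ is a border cycle of $f_u$, and such that every minor $\mu$ of $dp$ satisfies
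$$\int_U|\mu|\le\exp(O(d^2\log d)).$$
\end{lemma0}
\proof
For $t>0$ consider the function of the unit vectors $p_i$ and of $c\in\R^r$ given by
$$\Psi_{u,t}(p,c)=t^{-1}\big\|f_u-\textstyle\sum c_ip_i^d\big\|^2+\|c\|^2+\Lambda(p,c).$$
By the theorems of Sard and Fubini, we can choose the linear function $\Lambda$ so that $\Psi_{u,t}$ is a Morse function for almost every $(u,t)$. Choose semialgebraically a minimum point $(p^t(u),c^t(u))$, and put $p=\lim_{t\to0}p^t$. Since $f_u$ has border rank $\le r$, the norm in the first term tends to zero at the minimum. So $p$ gives a border cycle.

A minor $\mu^t$ of $dp^t$ is, up to sign, the Jacobian of a map $U\to[-d,d]^{6n}$ whose components are coordinates of $p^t$ or of $u$. For almost every $t$, discard the null set where $\Psi_{u,t}$ is not Morse or $(p^t,c^t)$ is not smooth. The remaining regular points of a fibre give isolated solutions of a polynomial system, formed by the Lagrange equations for $\Psi_{u,t}$ and the equations of the fibre. This system has $O(d^2)$ unknowns and degree $O(d)$. By the Milnor--Thom bound it has $\exp(O(d^2\log d))$ isolated solutions. The change of variables formula now bounds $\int_U|\mu^t|$ as required.

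On a dense open semialgebraic subset of $U$, the map $p^t(u)$ is locally analytic in $u$ and in a root of $t$, by the Puiseux theorem with parameters. There $\mu^t\to\mu$, and Fatou's lemma concludes.
\qedd

\emph{Proof of part (iii) of the Main Theorem.}
The upper bound holds almost surely, by the proof of (i). Fix a small $\varepsilon>0$ and let $d$ be large. Put
$$r=\lfloor\rho(e)-4\varepsilon d^2\rfloor,\qquad j=\lfloor\varepsilon d\rfloor,$$
so that $\delta\ge2\varepsilon d^2$. We may assume $r\ge1$. It suffices to show that $f_u$ has real border rank $\le r$ with probability $o(1)$.

Let $q_0=x_0^2+x_1^2+x_2^2$. We have $|q_0(z)|<\|z\|^2$ at every non-real point of $\PP^2$. Choose $\kappa<1$ such that a Gaussian vector satisfies $|q_0(z)|>\kappa\|z\|^2$ with probability $\le\varepsilon$. Call $u$ \emph{ordinary} if it lies in $[-d,d]^{6n}$ and at most $\varepsilon d^2$ points of $Z(u)$ satisfy this inequality. This has probability $1-o(1)$.

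Let $U$ be the interior of the set of $u\in[-d,d]^{6n}$ such that $f_u$ has real border rank $\le r$. The Gaussian density is at most $1$. So it is enough to show that the ordinary points of $U$ have Lebesgue measure $o(1)$. Take $p$ from Lemma \ref{volume}, and $q$ from Proposition \ref{degenerate} with $|q(z)-q_0(z)|\le\|z\|^2/d$.

Let $u\in U$ be ordinary and outside the exceptional null set. There is $g\in S_{2j-3}$ with $|g|\le d$ on the unit sphere of $\C^3$, and with $|g|\ge1/d$ at the unit vectors representing $Z(u)$. Indeed, take a unitarily invariant Gaussian polynomial with variance one at each unit vector. It fails the first condition with probability $\le\dim S_{2j-3}/d^2\le1/2$, and the second with probability $\le s/d^2\le1/18$.

The form $\eta_Z$ is an orthogonal sum of $s$ blocks of rank two, one for each $z\in Z(u)$. Up to an absolute constant, the two nonzero singular values of this block are $|g(z)|\,\|z\|/|q(z)|^j$. So there is $\gamma>0$, depending only on $\varepsilon$, such that at least $2s-2\varepsilon d^2$ singular values of $\eta_Z$ are $\ge\exp(\gamma d)$.

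On the other hand $\eta_Z+\eta_X$ has rank $\le2s-4\varepsilon d^2$. By Weyl's inequalities, at least $2\varepsilon d^2$ singular values of $\eta_X$ are $\ge\exp(\gamma d)$. The matrix of $\eta_X$ is $(dp)^TB\,dp$, where $\|B\|=O(d)$ because the points $p_i$ are real. Hence at least $\lfloor\varepsilon d^2\rfloor$ singular values of $dp$ are $\ge\exp(\gamma d/3)$. By the Cauchy--Binet formula, the absolute values of the minors of $dp$ of this order have sum $\ge\exp(\gamma'd^3)$, where $\gamma'>0$ depends only on $\varepsilon$.

There are $\exp(O(d^2))$ minors. By Lemma \ref{volume}, the ordinary points of $U$ have measure at most $\exp(O(d^2\log d)-\gamma'd^3)=o(1)$.
\qedd

The proof of (i) is constructive. By (ii), the following procedure is optimal up to $O(d)$ terms on an open subset of $\sigma_s(\R)$.

\subsection*{Algorithm to find a real decomposition of a general $f\in\sigma_s(\R)$}

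\begin{enumerate}
\item Choose a general real line $\ell$, and a real $A\in S_{e+1}$ with $e+1$ distinct real zeros on $\ell$.
\item By linear algebra, find a real $B\in S_e$ such that $C=A+\ell B$ is apolar to $f$.
\item Cut $C$ with $d+2-e$ general real lines close to $\ell$. Compute the relation $\sum c_ip_i^d=0$ among the $\rho(e+1)$ points obtained.
\item For a small real $t\neq0$, solve $\sum c_iy_i^d=tf$ with $y_i$ real and $C(y_i)=0$, by Newton's method starting from $y_i=p_i$. Then $f=\sum(c_i/t)\,y_i^d$.
\end{enumerate}

\end{document}
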